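# A short proof of the Kath–Kraus theorem on the cubic Dirac operator of the oscillator group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kath and Kraus determined the spectrum of Kostant's cubic Dirac operator on quotients of the four-dimensional oscillator group by basic lattices. Their proof decomposes the spinor fields into irreducible unitary representations. We give a short proof that uses only the spectral theorem for an elliptic operator, a ladder identity and Fourier series on a two-torus. It gives the complete list of eigenvalues for every spin structure. It also proves the qualitative part of the theorem for all lattices.

## 1. Introduction

### The setting

We use the conventions of [KK]. The oscillator group is $G=\mathbb C\times\mathbb R\times\mathbb R$ with the product

$$
(\xi,z,t)(\xi',z',t')=\bigl(\xi+e^{it}\xi',\ z+z'+\tfrac12\omega(\xi,e^{it}\xi'),\ t+t'\bigr),
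\qquad \omega(\xi,\xi')=\operatorname{Im}(\bar\xi\xi').
$$

Write $\xi=x+iy$. Let $X,Y,Z,T$ be the left-invariant vector fields that equal $\partial_x,\partial_y,\partial_z,\partial_t$ at the identity, and put $N_\pm=X\pm iY$. Explicitly,

$$
Z=\partial_z,\qquad T=\partial_t,\qquad
N_+=e^{-it}\bigl(\partial_x+i\partial_y+\tfrac i2\,\xi\,\partial_z\bigr),\qquad N_-=\overline{N_+}. \tag{1}
$$

The bi-invariant Lorentzian metric is given by $\langle X,X\rangle=\langle Y,Y\rangle=\langle Z,T\rangle=1$, the other products being zero. Its Casimir operator is $\Omega=X^2+Y^2+2ZT$. We put $P=-\Omega$.

Let $L\subset G$ be a lattice, that is, a discrete cocompact subgroup. A spin structure on $L\backslash G$ is given by a homomorphism $\chi:L\to\{\pm1\}$. Set

$$
\mathcal V=\{f\in C^\infty(G,\mathbb C): f(\gamma g)=\chi(\gamma)f(g)\text{ for all }\gamma\in L,\ g\in G\}.
$$

This is the space of smooth sections of a Hermitian line bundle over $L\backslash G$. Let $\mathcal H$ be its $L^2$-completion. Lebesgue measure on $G$ is bi-invariant, so $X,Y,Z,T$ are skew-symmetric on $\mathcal V$.

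The smooth spinor fields form the space $\mathcal V^4$. With $\sigma$ denoting Clifford multiplication, the cubic Dirac operator is

$$
D=D^{1/3}=\sigma(X)X+\sigma(Y)Y+\sigma(Z)T+\sigma(T)Z+\tfrac12\sigma(X)\sigma(Y)\sigma(Z).
$$

In the spinor basis $u_1,\dots,u_4$ chosen in [KK, §3.3], this reads

$$
D=\begin{pmatrix}
0&-\sqrt2\,Z&-iN_+&0\\
\sqrt2\,(T+\frac i2)&0&0&iN_+\\
-iN_-&0&0&-\sqrt2\,Z\\
0&iN_-&\sqrt2\,(T-\frac i2)&0
\end{pmatrix}. \tag{2}
$$

We also write $D$ for the closure of this operator in $\mathcal H^4$. As a topological vector space, $\mathcal H^4$ is the Krein space of $L^2$-spinors used in [KK], and the spectrum depends only on the topology. Recall that $\zeta$ is in the *residual spectrum* if $D-\zeta$ is injective and its range is not dense.

### The results

Let $\Lambda\subset\mathbb R$ be the set of eigenvalues of $P$ on $\mathcal V$. We shall see that $P$ has no further eigenvalues on $\mathcal H$.

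**Theorem A.** *For every lattice $L\subset G$ and every spin structure, the spectrum of $D$ is $\mathbb C$, its point spectrum is $\{\zeta\in\mathbb C:\zeta^2\in\Lambda\}$, and its residual spectrum is empty.*

A lattice $L$ is *basic* if it is generated by

- a lattice $L_0$ in the Heisenberg group $\{t=0\}$ whose projection to $\mathbb C$ is a lattice $\Gamma$ of covolume one, and
- the central element $l_4=(0,0,2\pi\kappa)$, where $\kappa$ is a positive integer.

Choose a basis $v_1,v_2$ of $\Gamma$ with $\omega(v_1,v_2)=1$, and choose lifts $l_1,l_2\in L_0$. Their commutator is $(0,1,0)$. Hence the discrete group $L_0\cap\{\xi=0\}$ is generated by $l_3=(0,1/r,0)$ for some positive integer $r$. The elements $l_1,\dots,l_4$ generate $L$.

Write $\chi(l_j)=(-1)^{\varepsilon_j}$ with $\varepsilon_j\in\{0,1\}$. All congruences below are between integers and are taken modulo $2$. Put

$$
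\beta=\frac{\pi r}{\kappa},\qquad
\mathcal A=\bigl\{\pi^2|av_1+bv_2|^2 : b\equiv\varepsilon_1,\ a\equiv\varepsilon_2\bigr\}.
$$

**Theorem B.** *For a basic lattice, $\Lambda$ is given by the following table.*

| $(\varepsilon_3,\ \varepsilon_4+\kappa)$ mod $2$ | $(0,0)$ | $(0,1)$ | $(1,0)$ | $(1,1)$ |
|---|---|---|---|---|
| $\Lambda$ | $\mathcal A\cup4\beta\mathbb Z$ | $\mathcal A\cup2\beta(\mathbb Z\setminus\{0\})$ | $2\beta\mathbb Z$ | $\beta(2\mathbb Z+1)$ |

### Previous work and what is new

For basic lattices, Theorems A and B are the main theorem of Kath and Kraus [KK, Theorem 1.1], including the table of eigenvalues to which it refers [KK, Theorem 6.1]. Section 5 matches the notation.

Their proof is the only one we know. It starts from the list of irreducible unitary representations of $G$ and from Fischer and Kath's explicit decomposition of $L^2(L\backslash G)$ [FK]. That decomposition already gives $\Lambda$ for the trivial spin structure. Kath and Kraus pass to a finite cover, rescale its lattice, and compute the action of the deck group on theta functions. This decomposes the spinor fields. They then use explicit eigenspinors to show that certain projections are unbounded, and Krein self-adjointness to exclude residual spectrum.

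The present proof needs none of these steps. It works with scalar joint eigenfunctions of $P$, $Z$ and $T$, and it needs neither their multiplicities nor theta-function formulas for them. It rests on two observations.

1. The entry $\sqrt2(T+\frac i2)$ of (2) is unbounded on each eigenspace of $P$ with nonzero eigenvalue. So one sequence of spinors shows both that the two square roots are eigenvalues of $D$ and that the spectrum is $\mathbb C$.
2. For a basic lattice, multiplication by $e^{it/\kappa}$ and its inverse generates, from a single eigenfunction, all eigenvalues of $P$ belonging to a given nonzero eigenvalue of $Z$.

The first observation does not involve the lattice. This is why Theorem A holds for all lattices, whereas [KK, Theorem 1.1] is stated for basic ones. The additional results of [KK], such as the irreducible decomposition itself, are neither used nor reproved here.

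Several ingredients are known. The identity $D^2=P$ is a case of Kostant's formula [Ko], and we check it directly. The use of a commuting elliptic operator goes back to Nelson and Stinespring [NS]. The ladder argument is Dirac's treatment of the harmonic oscillator, and the resulting Landau levels are familiar on Heisenberg manifolds [GW, Fo]. Test spinors of the form $(D+\zeta)\Psi$ also appear in [KK, §6].

Apart from Fourier series, we quote only the following textbook theorem [LM, Theorem III.5.8].

> Let $E$ be a formally self-adjoint elliptic differential operator of positive order on a Hermitian vector bundle over a closed manifold. Its eigenspaces are finite-dimensional and consist of smooth sections, and the space of $L^2$-sections is their Hilbert direct sum.

## 2. Joint eigenfunctions

By (1), $Z$ commutes with $T$ and $N_\pm$, and we have $[T,N_\pm]=\mp iN_\pm$ and $N_\mp N_\pm=X^2+Y^2\pm iZ$. We rewrite these relations as

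$$
(T\pm\tfrac i2)N_\pm=N_\pm(T\mp\tfrac i2), \tag{3}
$$

$$
P=-N_+N_--2Z(T+\tfrac i2)=-N_-N_+-2Z(T-\tfrac i2). \tag{4}
$$

They show that $P$ commutes with $Z$, $T$ and $N_\pm$.

Now square the matrix (2). The diagonal entries are the expressions in (4). The antidiagonal entries vanish by (3) and $[Z,N_\pm]=0$. The other entries contain no nonzero terms. Thus

$$
D^2=P, \tag{5}
$$

where $P$ acts on each component.

A *mode of type* $(\lambda,c,\tau)\in\mathbb R^3$ is a nonzero $f\in\mathcal V$ with

$$
Pf=\lambda f,\qquad Zf=icf,\qquad Tf=i\tau f .
$$

Its *level* is $k=\lambda-2c\tau$. This is the eigenvalue of $-X^2-Y^2$ on $f$.

**Lemma.** *Let $L$ and $\chi$ be arbitrary.*

*(a) The space $\mathcal H$ has an orthonormal basis of modes.*

*(b) If $f$ is a mode of type $(\lambda,c,\tau)$ and level $k$, then*

$$
\|N_\pm f\|^2=(k\pm c)\|f\|^2. \tag{6}
$$

*In particular $k\ge|c|$. If $N_\pm f\ne0$, it is a mode of type $(\lambda,c,\tau\mp1)$ and level $k\pm2c$.*

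*Proof.* (a) The operator

$$
E=-(X^2+Y^2+Z^2+T^2)=P-(Z-T)^2
$$

is elliptic and formally self-adjoint. The symmetric operators $P$, $iZ$, $iT$ commute with one another, hence with $E$. Diagonalise them simultaneously on each of the finite-dimensional eigenspaces of $E$.

(b) The formal adjoint of $N_\pm$ is $-N_\mp$, and (4) gives $-N_\mp N_\pm f=(k\pm c)f$. This proves (6). The last assertion follows from (3), since $N_\pm$ commutes with $P$ and $Z$. ∎

Suppose that $h\in\mathcal H$ is nonzero and satisfies $Ph=\alpha h$ in the sense of distributions, with $\alpha\in\mathbb C$. By (a), $(h,f)\neq0$ for some mode $f$, say of type $(\lambda,c,\tau)$. Then $\alpha(h,f)=(h,Pf)=\lambda(h,f)$, so $\alpha=\lambda$. Therefore $\Lambda$ is both the set of eigenvalues of $P$ on $\mathcal H$ and the set of values $\lambda$ taken by modes.

## 3. Proof of Theorem A

Let $\zeta\in\mathbb C$. For a mode $f$ of type $(\lambda,c,\tau)$ and a vector $u\in\mathbb C^4$, (5) gives

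$$
(D-\zeta)(D+\zeta)(fu)=(\lambda-\zeta^2)fu. \tag{7}
$$

**Step 1. If $\zeta^2\notin\Lambda$, then $D-\zeta$ is injective and has dense range.**

By (7), the range contains every such spinor $fu$. It is therefore dense, by part (a) of the Lemma. If $D\psi=\zeta\psi$, then each component of $\psi$ solves $Ph=\zeta^2h$ in the sense of distributions. Hence $\psi=0$.

**Step 2. Every $\zeta$ lies in the spectrum, and $\zeta$ is an eigenvalue if $\zeta^2\in\Lambda$.**

Let $f$ be any mode with $\lambda\ne0$. Such modes exist: otherwise part (a) and the symmetry of $P$ would force the nonzero differential operator $P$ to annihilate all of $\mathcal V$. The level $k$ of $f$ is positive, since $k=0$ would give $c=0$ and then $\lambda=0$.

Choose the sign so that $\pm c\ge0$. By part (b) and induction, $N_\pm^{\,j}f$ is a mode of type $(\lambda,c,\tau\mp j)$ and level $k+2j|c|>0$ for every $j\ge0$. Put

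$$
f_j=\frac{N_\pm^{\,j}f}{\|N_\pm^{\,j}f\|},\qquad \psi_j=(D+\zeta)(f_ju_1)\in\mathcal V^4 .
$$

By (2), the second component of $\psi_j$ is $i\sqrt2\,(\tau\mp j+\frac12)f_j$. Together with (7), this gives

$$
\|\psi_j\|\longrightarrow\infty,\qquad \|(D-\zeta)\psi_j\|=|\lambda-\zeta^2|\quad\text{for all }j.
$$

So $D-\zeta$ has no bounded inverse, whatever $\zeta$ is. If $\zeta^2=\lambda$, then $\psi_j$ is an eigenspinor with eigenvalue $\zeta$ for all large $j$. This covers both square roots of every nonzero $\lambda\in\Lambda$.

Finally, if $0\in\Lambda$, then $D^2$ is not injective on $\mathcal V^4$, so neither is $D$.

The two steps determine the spectrum and the point spectrum. They also show that $D-\zeta$ has dense range whenever it is injective, so the residual spectrum is empty. ∎

## 4. Proof of Theorem B

Let $L$ be basic. Left multiplication by an element $(v,z',t')\in L$ translates $\xi$ by $v\in\Gamma$ and $t$ by $t'\in2\pi\kappa\mathbb Z$. The map $L\to\Gamma$, $(v,z',t')\mapsto v$, is a surjective homomorphism with kernel $K=\langle l_3,l_4\rangle$.

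A mode of type $(\lambda,c,\tau)$ has the form $f=F(\xi)e^{i(cz+\tau t)}$. A nonzero function of this form transforms by $\chi$ under $K$ if and only if

$$
c=\pi rm\ \text{ with }\ m\equiv\varepsilon_3,\qquad\text{and}\qquad 2\kappa\tau\equiv\varepsilon_4. \tag{8}
$$

For each integer $m\equiv\varepsilon_3$ we determine the values of $\lambda$ that occur.

**Case $m=0$. The values form the set $\mathcal A$.**

Here $\varepsilon_3=0$ and $f$ is independent of $z$. By (1) and (4), $Pf=-(\partial_x^2+\partial_y^2)f$. The transformation rules under $l_1$ and $l_2$ say that

$$
F(\xi+v_j)=(-1)^{\varepsilon_j}F(\xi),\qquad j=1,2 .
$$

Expand $F$ in the characters of the torus $\mathbb C/2\Gamma$. These are

$$
e_w(\xi)=e^{i\pi\omega(w,\xi)},\qquad w=av_1+bv_2\in\Gamma .
$$

Since $e_w(v_1)=(-1)^b$ and $e_w(v_2)=(-1)^a$, only terms with $b\equiv\varepsilon_1$ and $a\equiv\varepsilon_2$ appear. Moreover $-(\partial_x^2+\partial_y^2)e_w=\pi^2|w|^2e_w$. Hence $\lambda\in\mathcal A$.

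Conversely, for each such $w$, the function $e_w(\xi)e^{i\varepsilon_4t/(2\kappa)}$ is a mode with $\lambda=\pi^2|w|^2$.

**Case $m\ne0$. The values are the numbers $\beta mn$ with $n\equiv\varepsilon_4+\kappa$.**

*No other value occurs.* Let $f$ be a mode with $c=\pi rm$, and choose the sign so that $\pm c<0$. Then $N_\pm$ lowers the level by $2|c|$. Levels are nonnegative, so there is a largest $j\geq 0$ with $N_\pm^{\,j}f\ne0$. Applying (6) to this mode gives $k-2j|c|-|c|=0$. Thus $k=qc$ for an odd integer $q$, and by (8)

$$
\lambda=k+2c\tau=\beta mn,\qquad n=\kappa q+2\kappa\tau\equiv\kappa+\varepsilon_4 .
$$

*Some value occurs.* Choose $\varphi\in C_c^\infty(\mathbb C)$ with $\varphi(0)=1$ and $\varphi=0$ on $\Gamma\setminus\{0\}$. With $c=\pi rm$ and $\tau=\varepsilon_4/(2\kappa)$, put

$$
h_0(\xi,z,t)=\varphi(\xi)e^{i(cz+\tau t)},\qquad h(g)=\sum_{\gamma\in K\backslash L}\chi(\gamma)\,h_0(\gamma g).
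$$

The terms are well defined by (8), and the sum is locally finite. It satisfies $h\in\mathcal V$, $h(0,0,0)=1$ and $Zh=ich$. By part (a) of the Lemma, some mode $f$ is not orthogonal to $h$. As $Z$ is skew-symmetric, $Zf=icf$.

*All values occur.* Let $\beta mn$ be the eigenvalue of $P$ on this mode $f$, and let $p\in\mathbb Z$. The function $e^{ipt/\kappa}$ is $L$-invariant and is annihilated by $X$, $Y$ and $Z$. Hence $e^{ipt/\kappa}f$ is a mode with the same $c$ and $k$, and with $\tau$ increased by $p/\kappa$. Its eigenvalue is

$$
\beta mn+2cp/\kappa=\beta m(n+2p).
$$

This completes the case $m\neq0$.

It follows that $\Lambda$ consists of the set

$$
\{\beta mn: m\ne0,\ m\equiv\varepsilon_3,\ n\equiv\varepsilon_4+\kappa\},
$$

together with $\mathcal A$ when $\varepsilon_3=0$. For the parities $(m,n)\equiv(0,0),(0,1),(1,0),(1,1)$, the products $mn$ with $m\neq 0$ fill out $4\mathbb Z$, $2(\mathbb Z\setminus\{0\})$, $2\mathbb Z$ and $2\mathbb Z+1$, respectively. This is the table. ∎

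## 5. Comparison with the statement in [KK]

Kath and Kraus write their table for the lattices $L_r(\kappa,\mu,\nu)$, for which $v_1=1/\sqrt\nu$ and $v_2=-\mu/\sqrt\nu+i\sqrt\nu$. Then

$$
|av_1+bv_2|^2=\nu b^2+\frac{(a-\mu b)^2}{\nu},
$$

which is their $\|(b,a)\|_{\mu,\nu}^2$. For $(\varepsilon_1,\varepsilon_2)=(0,0),(0,1),(1,1)$, our set $\mathcal A$ is therefore their $\mathcal A_0(\mu,\nu)\cup\{0\}$, $\mathcal A_1(\mu,\nu)$ and $\mathcal A_2(\mu,\nu)$, respectively. Substituting into Theorem B gives the twelve entries of [KK, Theorem 6.1]. Theorem B also covers $(\varepsilon_1,\varepsilon_2)=(1,0)$ directly.

For a basic lattice, $\Lambda$ has no finite accumulation point. By part (a) of the Lemma, it is therefore the whole spectrum of the self-adjoint closure of $-\Omega$. By Theorem A, the point spectrum of $D$ is discrete.

Finally, the point spectrum does depend on the spin structure, for every basic lattice. The group $L/\langle l_3\rangle$ is free abelian on $l_1,l_2,l_4$, so every quadruple $\varepsilon=(\varepsilon_1,\dots,\varepsilon_4)$ with $\varepsilon_3=0$ defines a spin structure. Zero is an eigenvalue of $D$ for $\varepsilon=(0,0,0,0)$, but not for $\varepsilon\equiv(0,1,0,\kappa+1)$.
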